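# Inverting matrices with off-diagonal decay: the exact threshold and the sharp rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine for which admissible weights $v$ the weighted Schur algebra on $\mathbb Z^d$ is inverse-closed in $\mathcal B(\ell^2)$. This happens if and only if the algebra admits norm-controlled inversion, and if and only if $\int^\infty \frac{\log v(t)}{t\log^2t}\,dt=\infty$. For the weight $(1+t)^r$ we find the optimal exponent of norm control, which grows like $2^{d/(2r)}$ as $r\to0$. We also determine the exact order of growth in the quantitative Jaffard theorem and for convolution-dominated matrices, and the exact logarithmic asymptotics for the weights $\exp(t^\alpha)$.

## 1. Introduction

Matrices are indexed by $\mathbb Z^d$, and $|x|=\max_i|x_i|$. We write $\|A\|_p$ for the operator norm on $\ell^p$, and $\|A\|=\|A\|_2$.

A *weight* is a function $v=e^\rho$, where $\rho:[0,\infty)\to[0,\infty)$ is continuous and concave and $\rho(0)=0$. Weights are nondecreasing and submultiplicative. A weight is *admissible* if $\rho(t)/t\to0$ as $t\to\infty$.

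The Schur algebra, the algebra of convolution-dominated matrices and the Jaffard algebra have the norms
$$\|A\|_{\mathcal S_v}=\max\Big\{\sup_x\sum_y|A(x,y)|v(|x-y|),\ \sup_y\sum_x|A(x,y)|v(|x-y|)\Big\},$$
$$\|A\|_{\mathcal C_v}=\sum_kv(|k|)\sup_{x-y=k}|A(x,y)|,\qquad \|A\|_{\mathcal J_r}=\sup_{x,y}|A(x,y)|(1+|x-y|)^r\quad(r>d).$$
We write $\mathcal S_r,\mathcal C_r$ when $v=(1+t)^r$, and $\mathcal S,\mathcal C$ when $v=1$. Recall that $\|A\|_p\le\|A\|_{\mathcal S}\le\|A\|_{\mathcal C}$.

An algebra $\mathcal A$ is *inverse-closed* if it contains the inverse of each of its elements that is invertible on $\ell^2$. It admits *norm-controlled inversion* if
$$\Phi(\mathcal A;K)=\sup\{\|A^{-1}\|_{\mathcal A}:\ \|A\|_{\mathcal A}\le1,\ \|A^{-1}\|\le K\}$$
is finite for every $K\ge1$. The basic questions, going back to Baskakov [2], Nikolski [9] and Gröchenig–Klotz [6], are when $\Phi$ is finite and how large it is.

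Implied constants below depend only on fixed parameters such as $d,r,q,v$. Asymptotic statements refer to $K\to\infty$.

### Previous results

*Which weights?* The algebra $\mathcal C_v$ is inverse-closed for all admissible $v$ [2]. Gröchenig and Leinert [7] proved the same for $\mathcal S_v$ under the *weak growth condition* $v(t)\ge c(1+t)^\delta$, $\delta>0$; see also Sun [13]. Tessera [15] showed that $\mathcal S$ is not inverse-closed. The weak growth condition is still the standing hypothesis in recent work [8], and to my knowledge the range in between was undecided.

*Polynomial weights.* For $d=1$, Gröchenig and Klotz [6] proved $\Phi(\mathcal J_r;K)\lesssim K^{2r+3+2/(r-1)}$ and $\Phi(\mathcal C_r;K)\lesssim K^{2r+5+2/r}$. Shin–Sun [11] and Fang–Shin [5] improved these bounds. For $r>d+1$, the exponent in [11] for $\mathcal J_r$ is $r+1$, and the example there leaves a gap of a full power of $K$. For $\mathcal S_r$ with arbitrary $r>0$, the explicit bounds I know come from differential norm inequalities and have the form $\exp(K^c)$ [10, 12, 13].

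*Subexponential weights.* For $\log v(t)\asymp t^\alpha$, the estimate in [6] is $\log\Phi(\mathcal C_v;K)\lesssim K^{9\alpha/(1-\alpha)}$. For Toeplitz matrices, the estimate of El-Fallah, Nikolski and Zarrabi [4], as quoted in [6], has the exponent $2\alpha/(1-\alpha)$.

### New results

**Theorem 1 (the threshold).** *Let $v$ be admissible.*

*(a) The following are equivalent: $\mathcal S_v$ is inverse-closed; $\mathcal S_v$ admits norm-controlled inversion;*
$$\int_e^\infty\frac{\log v(t)}{t\log^2t}\,dt=\infty.\tag{1}$$
*If (1) fails, some positive definite matrix in $\mathcal S_v$ is invertible on $\ell^2$ and has an inverse that is unbounded on $\ell^1$.*

*(b) $\mathcal C_v$ admits norm-controlled inversion if and only if $v$ is unbounded.*

Thus Wiener's lemma fails in $\mathcal S_v$ if $v(t)=(\log t)^a$ for large $t$, however large $a$ is. If $v(t)=t^{1/(\log\log t)^a}$ for large $t$, with $a>0$, it holds exactly when $a\le1$. In particular, the weak growth condition is not necessary.

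For $r>0$ put $s=\min(1,r)$ and
$$E_k(\gamma)=2^k\Big(1+\frac{\gamma-kr}{s}\Big),\qquad E(\gamma)=\max_{k=0,1,2,\dots}E_k(\gamma),\qquad\Gamma=\{2r-s,\ 3r-s,\ \dots\}.$$

**Theorem 2 (the Schur exponent).** *Let $r>0$, $1\le q\le\infty$ and $\gamma=d|1/q-1/2|$. Then*
$$\sup\{\|A^{-1}\|_q:\ \|A\|_{\mathcal S_r}\le1,\ \|A^{-1}\|\le K\}\asymp K^{E(\gamma)}\quad\text{if }\gamma\notin\Gamma,\tag{2}$$
$$\Phi(\mathcal S_r;K)\asymp K^{E(d/2+r)}\quad\text{if }d/2\notin\Gamma.\tag{3}$$
*In the excluded cases the lower bounds still hold, and the upper bounds hold with an extra factor $C_\varepsilon K^\varepsilon$ for every $\varepsilon>0$.*

So the optimal exponent is determined in all cases. For $d=1$ the exponent in (3) is as follows.

| $r$ | $[\frac14,\frac12]$ | $[\frac12,1]$ | $[1,\frac32]$ | $[\frac32,\infty)$ |
|---|---|---|---|---|
| exponent | $2/r$ | $2+1/r$ | $3$ | $r+3/2$ |

For $r\le1$ and any $d$, it equals $2^{\lfloor a\rfloor+1}(1+a-\lfloor a\rfloor)$ with $a=d/(2r)$.

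**Theorem 3 (the sharp Jaffard theorem).** *For $r>d$,*
$$\Phi(\mathcal J_r;K)\asymp\begin{cases}K^{1+r/(r-d)},&d<r<d+1,\\ K^{d+2}(\log K)^{d+1},&r=d+1,\\ K^{r+1},&r>d+1.\end{cases}$$
*For $r>0$, $\ \Phi(\mathcal C_r;K)\asymp K^{1+(r+d)/\min(1,r)}$.*

The new part of Theorem 3 is the lower bounds. The upper bounds are essentially those of [5, 11], and we include a short proof.

Finally, put $v^*(\eta)=\sup_{t\ge0}v(t)e^{-\eta t}$. This is finite for admissible $v$ and $\eta>0$.

**Theorem 4 (rapid weights).** *Let $v$ be admissible with $\log v(t)/\log t\to\infty$, and let $\mu=\max_{n\in\mathbb N}n/v(n)$. Let $\mathcal A$ be $\mathcal S_v$, $\mathcal C_v$, or their common Toeplitz subalgebra $\ell^1_v(\mathbb Z^d)$. For $0<\varepsilon<1$ and large $K$,*
$$c\,v^*\Big(\frac1{\mu(K-1)}\Big)\le\Phi(\mathcal A;K)\le C_\varepsilon K^{d+1}\,v^*\Big(\frac{1-\varepsilon}{\mu K}\Big).$$
*In particular, for $v(t)=\exp(t^\alpha)$ with $0<\alpha<1$,*
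$$\log\Phi(\mathcal A;K)\sim(1-\alpha)(\alpha\mu K)^{\alpha/(1-\alpha)}.$$

The main new device is the squaring construction of Lemma 8. It produces both the threshold (1) and the factors $2^k$ in $E$.

## 2. Exponential conjugation

Let $A_R$ be $A$ with the entries at distance $|x-y|>R$ set to zero. Let $\mathrm{Lip}(\eta)$ be the set of bounded real $\eta$-Lipschitz functions on $\mathbb Z^d$. Following Combes and Thomas [3], put $A^\phi=e^\phi Ae^{-\phi}$.

In this section $\mathcal A$ is $\mathcal S$ or $\mathcal C$, and $\|\cdot\|_{\mathcal A,\eta}$ denotes its norm with the weight $e^{\eta t}$.

**Lemma 5.** *(i) If $\|B^\phi\|_{\mathcal A}\le M$ for all $\phi\in\mathrm{Lip}(\eta)$, then $\|B\|_{\mathcal A,\eta}\le2dM$.*

*(ii) If $\|B^\phi\|_p\le M$ for all $\phi\in\mathrm{Lip}(\eta)$, then $\|1_XB1_Y\|_p\le Me^{-\eta\operatorname{dist}(X,Y)}$ for all $X,Y\subset\mathbb Z^d$. If moreover $\eta=1/R\le1$ and $1\le q\le p$, then*
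$$\|B\|_q\le C_dMR^{d(1/q-1/p)}.$$

*Proof.* (i) Apply the hypothesis to bounded truncations of $\pm\eta x_i$ and pass to the limit by Fatou's lemma. Then use $e^{\eta|x-y|}\le\sum_{i,\pm}e^{\pm\eta(x_i-y_i)}$.

(ii) For the first claim take $\phi=\eta\min\{\operatorname{dist}(\cdot,Y),\operatorname{dist}(X,Y)\}$. For the second, tile $\mathbb Z^d$ by cubes $X_m$, $m\in\mathbb Z^d$, of side $\lceil R\rceil$. The first claim and Hölder's inequality give
$$\|1_{X_m}B1_{X_n}\|_q\le\lceil R\rceil^{d(1/q-1/p)}Me^{1-|m-n|}.$$
Sum the blocks by Young's inequality. ∎

The next proof uses auxiliary weights of the kind used in [7].

**Lemma 6.** *Let $v$ be admissible and $\|A\|_{\mathcal A_v}\le1$. If $\|A_R^{-1}\|_{\mathcal A,\eta}\le M$ and $2Me^{\eta R}\le v(R)$, then $\|A^{-1}\|_{\mathcal A_v}\le2Mv^*(\eta)$.*

*Proof.* The function $w(t)=\exp\int_0^t\min(\rho',\eta)$ is a weight, and $w(t)\le e^{\eta t}$. The ratio $v(t)/w(t)=\exp\int_0^t(\rho'-\eta)_+$ is nondecreasing. It is at most $v^*(\eta)$, because $\rho'$ is nonincreasing. Hence
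$$\|A_R^{-1}\|_{\mathcal A_w}\le M,\qquad\|A-A_R\|_{\mathcal A_w}\le\frac{w(R)}{v(R)}\le\frac1{2M}.$$
The Neumann series gives $\|A^{-1}\|_{\mathcal A_w}\le2M$. Now use $v\le v^*(\eta)w$. ∎

**Lemma 7.** *Let $v$ be admissible and unbounded. If $\|A\|_{\mathcal A_v}\le1$ and $\|A^{-1}\|_{\mathcal A}\le M$, then $\|A^{-1}\|_{\mathcal A_v}$ is bounded in terms of $M,v,d$ only.*

*Proof.* Necessarily $M\ge1$. Choose $R$ with $v(R)\ge12dM$, and then $\eta>0$ with $e^{\eta R}-1\le1/(2M)$. For $\phi\in\mathrm{Lip}(\eta)$, comparing entries gives $\|A_R^\phi-A\|_{\mathcal A}\le1/(2M)$. Hence $\|(A_R^{-1})^\phi\|_{\mathcal A}\le2M$. Lemma 5(i) gives $\|A_R^{-1}\|_{\mathcal A,\eta}\le4dM$, and Lemma 6 applies. ∎

## 3. Two constructions

Write $Q_L=\{0,\dots,L-1\}^d$. Let $\delta_x$ be the standard basis of $\ell^2$, and let $e_1,\dots,e_d$ be the coordinate vectors of $\mathbb Z^d$. A matrix on a subset of $\mathbb Z^d$ is extended by the identity when needed.

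The first construction is modelled on the van Emde Boas layout of a tree.

**Lemma 8 (squaring).** *Let $G$ be an invertible matrix on $Q_L$, let $f=G^{-1}\delta_0$, and let $\tau>0$. There is an invertible matrix $G'$ on $Q_{L^2}$ such that*
$$\|G'\|_{\mathcal S_v}\le\|G\|_{\mathcal S_v}+\tau v(L^2),\qquad\|G'^{-1}\|\le\|G^{-1}\|+\tau\|G^{-1}\|^2,$$
*and such that $f'=G'^{-1}\delta_0$ satisfies*
$$f'(Ly+z)=\tau f(y)f(z)\qquad(y,z\in Q_L,\ y\ne0).$$

*Proof.* The cube $Q_{L^2}$ is the disjoint union of the blocks $Ly+Q_L$, $y\in Q_L$. Let $D$ be block diagonal with a copy of $G$ on each block. Define $P\delta_y=\delta_{Ly}$ for $y\in Q_L\setminus\{0\}$, and let $P$ vanish on the other basis vectors. Then $\|P\|\le1$ and $\|P\|_{\mathcal S_v}\le v(L^2)$.

The matrix $P$ maps the block $Q_L$ into the other blocks and annihilates those, so $PD^{-1}P=0$. Hence $G'=D-\tau P$ has inverse $D^{-1}+\tau D^{-1}PD^{-1}$. All three assertions follow. ∎

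**Lemma 9 (relay).** *Let $V_0,\dots,V_n$ be disjoint nonempty finite sets, let $u_i=|V_i|^{-1/2}1_{V_i}$, and let $t_i\ge1$. Let $T_i:\ell^2(V_{i-1})\to\ell^2(V_i)$ be contractions with $T_iu_{i-1}=u_i$. Then the matrix*
$$G=\sum_{i=0}^nt_i^{-1}1_{V_i}-\sum_{i=1}^n(t_{i-1}t_i)^{-1/2}T_i$$
*on $\bigcup V_i$ satisfies $\|G^{-1}\|\le\sum_it_i$ and $G^{-1}u_0=\sum_i\sqrt{t_0t_i}\,u_i$.*

*Proof.* We have $G=D^{-1}(I-\sum T_i)D^{-1}$, where $D=\sum\sqrt{t_i}\,1_{V_i}$. So the $(i,j)$ block of $G^{-1}$ is $\sqrt{t_it_j}\,T_i\cdots T_{j+1}$ for $i\ge j$, and is zero otherwise. The scalar matrix $(\sqrt{t_it_j})_{i,j}$ has norm $\sum t_i$. ∎

For the lower bounds in Theorems 2 and 3 we construct matrices with algebra norm $O(1)$ and $\|G^{-1}\|=O(\kappa)$. Here $\kappa\to\infty$ along a sequence with bounded consecutive ratios. This suffices, by rescaling and monotonicity in $K$.

## 4. Proof of Theorem 1(a)

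Substitute $t=e^u$ and split the integral dyadically. Since $\rho$ is monotone, for each $c>0$ condition (1) is equivalent to
$$\sum_{j\ge0}2^{-j}\rho\big(e^{c2^j}\big)=\infty.\tag{4}$$
Norm control implies inverse-closedness, so two implications remain.

### If (1) fails, $\mathcal S_v$ is not inverse-closed

Fix an integer $n$, to be chosen below. Put $L_k=2^{2^{n+k}}$ and $m=L_0^d-1$. On $Q_{L_0}$ let $G_0=I-T$, where
$$T\delta_0=m^{-1/2}1_{Q_{L_0}\setminus\{0\}},\qquad T\delta_y=0\quad(y\ne0).$$
Then $G_0^{-1}=I+T$ has norm at most $2$.

For $k\ge1$, obtain $G_k$ on $Q_{L_k}$ from $G_{k-1}$ by Lemma 8, with $\tau_k=2^{-k-3}/v(L_k)$. By induction,
$$\|G_k\|_{\mathcal S_v}\le\|G_0\|_{\mathcal S_v}+1,\qquad\|G_k^{-1}\|\le2+16\sum_{j=1}^k\tau_j\le4.$$

Let $Y_k=\sum_{y\ne0}|G_k^{-1}(y,0)|$. Then $Y_0=\sqrt m$ and $Y_k\ge\tau_kY_{k-1}^2$. Therefore
$$2^{-k}\log Y_k\ge\log Y_0+\sum_{j\ge1}2^{-j}\log\tau_j=\tfrac12\log m-5\log2-2^n\sum_{i>n}2^{-i}\rho\big(2^{2^i}\big).$$
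As $n\to\infty$, the first term on the right is asymptotic to $2^{n-1}d\log2$. The last term is $o(2^n)$, because (4) fails. So we can fix $n$ such that the right side is at least $1$. Then $Y_k\to\infty$.

Place translates of all the $G_k$ on disjoint cubes, with the identity elsewhere. The resulting matrix $A$ belongs to $\mathcal S_v$ and has $\|A^{-1}\|\le4$, but $\|A^{-1}\|_1=\infty$. Since $A^{-1}=(A^*A)^{-1}A^*$, the inverse of the positive definite matrix $A^*A\in\mathcal S_v$ is also unbounded on $\ell^1$.

### If (1) holds, $\mathcal S_v$ admits norm control

We refine Brandenburg's repeated squaring argument (see [12]). Put
$$\omega(t)=\inf_{y\ge0}v(y)\max\Big(1,\frac{1+t}{1+y}\Big).$$
Then $1\le\omega\le v$, $\omega$ is nondecreasing, and $\omega(t)/(1+t)$ is nonincreasing. The last property gives $\omega(t+t')\le\omega(t)+\omega(t')$. So the Schur norm formed with $\omega$ satisfies
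$$\|B^2\|_{\mathcal S_\omega}\le2\|B\|_{\mathcal S_\omega}\|B\|_{\mathcal S}.\tag{5}$$
Considering $y\ge\sqrt t$ and $y<\sqrt t$ separately gives $\omega(t)\ge\min\{v(\sqrt t),\sqrt t/2\}$.

Suppose $\|B\|\le1$ and $\|B\|_{\mathcal S_\omega}\le e^a$ with $a\ge0$. Split each row and column at distance $R=e^{a/d}$, and use Cauchy–Schwarz on the near part. This gives
$$\|B\|_{\mathcal S}\le(3R)^{d/2}+\frac{e^a}{\omega(R)}\le C_de^{a-g(a)},\qquad g(a):=\min\Big\{\rho\big(e^{a/(2d)}\big),\frac a{2d}\Big\}.$$
By (5), $\|B^2\|_{\mathcal S_\omega}\le e^{2a-g(a)+c_0}$ for a constant $c_0=c_0(d)\ge0$.

Define $a_0=\log4$ and $a_{j+1}=2a_j-g(a_j)+c_0$. These numbers are positive, and
$$\|B\|\le1,\quad\|B\|_{\mathcal S_\omega}\le4\quad\Longrightarrow\quad\|B^{2^j}\|_{\mathcal S_\omega}\le e^{a_j}.\tag{6}$$
The positive numbers $b_j=2^{-j}(a_j+c_0)$ satisfy $b_{j+1}=b_j-2^{-j-1}g(a_j)$. Hence they converge, and $\sum2^{-j}g(a_j)<\infty$.

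If their limit were positive, then $a_j\ge2dc\,2^j$ for some $c>0$ and all large $j$. It would follow that $\sum_j\min\{2^{-j}\rho(e^{c2^j}),c\}<\infty$, contradicting (4). Thus $a_j=o(2^j)$.

Now let $\|A\|_{\mathcal S_v}\le1$ and $\|A^{-1}\|\le K$. Put $H=I-A^*A$ and $\lambda=1-1/(2K^2)$. Then $\|H\|\le\lambda$ and $\|H\|_{\mathcal S_v}\le2$, so (6) applies to $H/\lambda$. For some $j$ depending only on $K,v,d$,
$$\|H^{2^j}\|_{\mathcal S}\le\lambda^{2^j}e^{a_j}\le\tfrac12.$$
Consequently $A^{-1}=\sum_{i\ge0}H^iA^*$ satisfies $\|A^{-1}\|_{\mathcal S}\le2^{2^j+1}$. Condition (1) forces $v$ to be unbounded, so Lemma 7 completes the proof. ∎

## 5. Proof of Theorem 2

By taking adjoints we may assume $1\le q\le2$. Denote the supremum in (2) by $\Psi(\gamma,K)$, where $\gamma=d(1/q-1/2)\in[0,d/2]$. Clearly $\Psi(0,K)\le K$.

### A recursive upper bound

Changing the exponent of $\ell^p$ in several steps is a known method [1, 11, 14]. To get the exact power of $K$, we choose the step separately at each spatial scale.

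Let $\|A\|_{\mathcal S_r}\le1$ and $\|A^{-1}\|\le K$. Put $R_0=(4K)^{1/s}$ and $R_j=2^jR_0$. Let $R\ge R_0$ and $\phi\in\mathrm{Lip}(1/R)$. An entry of $A_R^\phi-A$ at distance $t$ has modulus at most
$$2\min(1,t/R)\,|A(x,y)|\le2R^{-s}(1+t)^r|A(x,y)|.$$
Hence $\|A_R^\phi-A\|\le1/(2K)$ and $\|(A_R^\phi)^{-1}\|\le2K$. Also $\|A_R^\phi\|_{\mathcal S_r}\le3$. Applying the definition of $\Psi$ to $A_R^\phi/3$ gives
$$\|(A_R^{-1})^\phi\|_p\le\Psi(\beta,6K),\qquad\beta=d(1/p-1/2),\quad1\le p\le2.\tag{7}$$

In $\mathcal B(\ell^2)$ we have $A^{-1}=A_{R_0}^{-1}+\sum_{j\ge1}D_j$, where
$$D_j=A_{R_j}^{-1}-A_{R_{j-1}}^{-1}=-A_{R_j}^{-1}(A_{R_j}-A_{R_{j-1}})A_{R_{j-1}}^{-1}.$$
For $\phi\in\mathrm{Lip}(1/R_j)$, the conjugated middle factor has Schur norm $O(R_j^{-r})$. So (7) gives $\|D_j^\phi\|_p\lesssim\Psi(\beta,6K)^2R_j^{-r}$.

Apply Lemma 5(ii) to $A_{R_0}^{-1}$ with $p=2$, and to each $D_j$ with any $p\in[q,2]$. We obtain
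$$\Psi(\gamma,K)\lesssim KR_0^\gamma+\sum_{j\ge1}\ \inf_{0\le\beta\le\gamma}\Psi(\beta,6K)^2R_j^{\gamma-\beta-r}.\tag{8}$$

### Solving the recursion

Put $\gamma_k=(k+2)r-s$ for $k\ge-1$. Direct calculation gives
$$E_{k+1}(\gamma)=2E_k(\gamma-r),\qquad E_{k+1}(\gamma)-E_k(\gamma)=2^k(\gamma-\gamma_k)/s.$$
Thus $E=E_0$ on $[0,\gamma_0]$, and $E=E_k$ on $[\gamma_{k-1},\gamma_k]$. The first term of (8) is comparable to $K^{E_0(\gamma)}$. We bound the sum in four cases.

*Case 1: $\gamma<r$.* Take $\beta=0$. The sum is $\lesssim K^2R_0^{\gamma-r}\le KR_0^\gamma$.

*Case 2: $r\le\gamma<\gamma_0$.* Take $\beta=r-s$, to which Case 1 applies. The sum is
$$\lesssim K^2R_0^{2(r-s)}R_0^{\gamma-\gamma_0}=K^2R_0^{\gamma-s}\le KR_0^\gamma.$$

*Case 3: $\gamma_{k-1}<\gamma<\gamma_k$ with $k\ge1$.* We use induction on $k$. Fix $\eta>0$ such that both numbers $\beta_\pm=\gamma-r\pm\eta$ lie in $(\gamma_{k-2},\gamma_{k-1})$. With $H=K^{2^k/s}$, the induction hypothesis gives
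$$\Psi(\beta_\pm,6K)^2\lesssim K^{2E_{k-1}(\beta_\pm)}=K^{E_k(\gamma)}H^{\pm\eta}.$$
The sum in (8) is therefore
$$\lesssim K^{E_k(\gamma)}\sum_j\min\{(H/R_j)^\eta,(R_j/H)^\eta\}\lesssim K^{E_k(\gamma)}.$$

*Case 4: $\gamma=\gamma_k$ with $k\ge0$.* Take $\beta=\gamma-r+\eta$ with $0<\eta<r$. By the previous cases the sum is $O_\eta\big(K^{E_{k+1}(\gamma)+2^{k+1}\eta/s}\big)$, and $\eta$ may be arbitrarily small.

This proves the upper bounds for (2).

For (3), put $M=2d\,\Psi(d/2,6K)$. By (7), applied to $A$ and $A^*$, and by Lemma 5(i), we have $\|A_R^{-1}\|_{\mathcal S,1/R}\le M$ for all $R\ge R_0$. Apply Lemma 6 with $R=\max\{R_0,(6M)^{1/r}\}$ and $\eta=1/R$. Since $v^*(1/R)\lesssim R^r$,
$$\|A^{-1}\|_{\mathcal S_r}\lesssim MK^{r/s}+M^2.$$
The definition of $E$ gives $E(d/2)+r/s\le E(d/2+r)$ and $2E(d/2)\le E(d/2+r)$. This proves the upper bounds for (3).

### Lower bounds

Let $L=2^{n+1}$ with $n\ge1$, and let $\kappa=L^s$. We first construct a matrix $G_0$ on $Q_L$ and a set $\Lambda_0\subset Q_L\setminus\{0\}$ with
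$$\|G_0\|_{\mathcal S_r}\lesssim1,\quad\|G_0^{-1}\|\lesssim\kappa,\quad|\Lambda_0|\gtrsim L^d,\quad G_0^{-1}\delta_0\gtrsim L^{s-d/2}\text{ on }\Lambda_0.\tag{9}$$
We use Lemma 9 with $V_0=\{0\}$ and $t_0=\kappa$.

*Suppose $r\le1$.* For $1\le i\le n$ take $V_i=(2^i-1)e_1+Q_{2^i}$ and $t_i=2^{ir}$. Divide $V_i$ into groups of $2^d$ points, one group for each $y\in V_{i-1}$. Let $T_i\delta_y$ be the $\ell^2$-normalized indicator of that group.

Each row and column of $G_0$ has boundedly many nonzero entries. Those coming from $T_i$ have size $O(2^{-ir})$ and lie at distance at most $2^{i+1}$. Thus (9) holds with $\Lambda_0=V_n$.

*Suppose $r>1$.* For $1\le i<L$ take $V_i=\{y\in\mathbb Z_{\ge0}^d:y_1+\dots+y_d=i\}$ and $t_i=1$. The nonzero entries of $T_{i+1}$ are rescaled Pólya urn probabilities:
$$T_{i+1}(y+e_j,y)=\frac{y_j+1}{\sqrt{(i+1)(i+d)}}\qquad(y\in V_i,\ 1\le j\le d).$$
The column sums equal $\sigma=\sqrt{(i+d)/(i+1)}=\sqrt{|V_{i+1}|/|V_i|}$, and the row sums equal $1/\sigma$. So $T_{i+1}$ is a contraction by Schur's test, and $T_{i+1}u_i=u_{i+1}$. Since $|V_i|\le L^{d-1}$, (9) holds with $\Lambda_0=\bigcup_{i\ge1}V_i$.

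Now put $L_k=L^{2^k}$. Obtain $G_k$ from $G_{k-1}$ by Lemma 8 with $\tau_k=L_k^{-r}\le1/\kappa$, and set $\Lambda_k=L_{k-1}\Lambda_{k-1}+\Lambda_{k-1}$. By induction, with constants depending on $k$,
$$\|G_k\|_{\mathcal S_r}\lesssim1,\quad\|G_k^{-1}\|\lesssim\kappa,\quad|\Lambda_k|\gtrsim L_k^d,\quad G_k^{-1}\delta_0\gtrsim L_k^{s-d/2-kr}\text{ on }\Lambda_k.$$
Hence
$$\|G_k^{-1}\|_q\gtrsim L_k^{s+\gamma-kr}=\kappa^{E_k(\gamma)}.$$
At least half the points of $\Lambda_k$ are at distance $\gtrsim L_k$ from the origin. So also
$$\|G_k^{-1}\|_{\mathcal S_r}\gtrsim L_k^{s+d/2+r-kr}=\kappa^{E_k(d/2+r)}.$$
Choosing the maximizing $k$ in each case finishes the proof. ∎

## 6. Proofs of Theorem 3 and Theorem 1(b)

### Upper bounds

We use Wiener's localization argument for operator-valued Fourier series, in the spirit of [2].

**Lemma 10.** *Let $A\in\mathcal C$ with $\|A^{-1}\|\le K$, and let $N\ge4$ be an integer. For $\mathcal B(\ell^2)$-valued Fourier series on $\mathbb T^d$, let $\|G\|_W$ be one of the norms*
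$$\text{(I)}\ \ \sum_n\|\hat G(n)\|(1+|n|/N)^r\quad(r\ge0),\qquad\text{(II)}\ \ \sum_n\|\hat G(n)\|+N^{d-r}\sup_n|n|^r\|\hat G(n)\|\quad(r>d).$$
*Use the same notation for scalar coefficient sequences. Let $A^{(k)}$ be the $k$-th diagonal of $A$, and put*
$$F(\theta)=\sum_kA^{(k)}e^{2\pi ik\cdot\theta},\qquad b(k)=\|A^{(k)}\|\min(1,|k|/N).$$
*There is $c=c(d,r)>0$ such that $\|b\|_W\le c/K$ implies $\|F^{-1}\|_W\lesssim KN^d$.*

*Proof.* Both norms satisfy $\|GH\|_W\le2^r\|G\|_W\|H\|_W$. Each $F(\theta)$ is unitarily equivalent to $A$ by a modulation.

Fix $\psi,\chi\in C_c^\infty((-2,2)^d)$ with $\sum_{m\in\mathbb Z^d}\psi(\cdot-m)=1$ and $\chi\psi=\psi$. For $m\in Q_N$ let $\psi_m,\chi_m$ be the periodizations of $\psi(N\theta-m)$ and $\chi(N\theta-m)$. Put $h(n)=N^{-d}(1+|n|/N)^{-r-d-1}$. Then $\|\psi_m\|_W\lesssim\|h\|_W\lesssim1$.

Let $H_m=\chi_m\cdot(F-F(m/N))$. Since $\hat\chi$ is a Schwartz function,
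$$\|\hat H_m(n)\|\le\sum_k\|A^{(k)}\|N^{-d}\Big|\hat\chi\Big(\frac{n-k}N\Big)-\hat\chi\Big(\frac nN\Big)\Big|\lesssim\sum_kb(k)\big(h(n)+h(n-k)\big).$$
Hence $\|H_m\|_W\lesssim\|b\|_W$. For small $c$, the Neumann series inverts $G_m=F(m/N)+H_m$ with $\|G_m^{-1}\|_W\lesssim K$. Since $G_m=F$ on the support of $\psi_m$, we have $F^{-1}=\sum_{m\in Q_N}\psi_mG_m^{-1}$. ∎

The Fourier coefficients of $F^{-1}$ are the diagonals of $A^{-1}$. We apply the lemma three times.

If $\|A\|_{\mathcal C_r}\le1$, norm (I) gives $\|b\|_W\le2^rN^{-s}$. Taking $N\asymp K^{1/s}$ yields $\|A^{-1}\|_{\mathcal C_r}\lesssim KN^{d+r}$.

If $\|A\|_{\mathcal J_r}\le1$, norm (II) gives $\|b\|_W\lesssim N^{d-r}$, $N^{-1}\log N$ or $N^{-1}$, according as $r<d+1$, $r=d+1$ or $r>d+1$. Take $N\asymp K^{1/(r-d)}$, $K\log K$ or $K$ respectively. Then $\|A^{-1}\|_{\mathcal J_r}\lesssim KN^r$. These are the upper bounds in Theorem 3.

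If $v$ is unbounded and $\|A\|_{\mathcal C_v}\le1$, norm (I) with $r=0$ gives
$$\|b\|_W\le\sup_t\frac{\min(1,t/N)}{v(t)}\longrightarrow0\qquad(N\to\infty).$$
So $\|A^{-1}\|_{\mathcal C}$ is bounded in terms of $K$, and Lemma 7 gives norm control in $\mathcal C_v$. If $v$ is bounded, the Toeplitz matrices in $\mathcal C_v$ form $\ell^1(\mathbb Z^d)$ with an equivalent norm. Nikolski [9] proved that this algebra does not admit norm-controlled inversion in $C(\mathbb T^d)$. This proves Theorem 1(b).

### Lower bound for $\mathcal C_r$

Let $L=2^n$ and $\kappa=L^s$. For each $k\in Q_L\setminus\{0\}$ choose a path from $0$ to $k$, and assign costs to its steps as follows.

- If $r\ge1$, use steps $e_i$, each of cost $1$.
- If $r<1$, use steps $2^je_i$ with $j<n$, each at most once, of cost $c_j=2^{(j+n)r/2}$.

In both cases every cost is at most $\kappa$, and the total cost is $O(\kappa)$. Apply Lemma 9 to the single points of the path. Take $t_i=\kappa$ at both ends, and at each interior point take the larger of the two adjacent costs.

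Let $G$ be the direct sum of disjoint translates of these matrices. Then $\|G^{-1}\|\lesssim\kappa$. Each off-diagonal entry is at most the reciprocal of the cost of its step, so $\|G\|_{\mathcal C_r}\lesssim1$; for $r<1$ this uses $\sum_{j<n}2^{jr}/c_j\lesssim1$.

For every $k\in Q_L\setminus\{0\}$, the $k$-th diagonal of $G^{-1}$ contains the entry $\kappa$. Hence $\|G^{-1}\|_{\mathcal C_r}\gtrsim\kappa L^{d+r}$, as required.

### Lower bound for $\mathcal J_r$, $r\ne d+1$

Place cubes $V_i$ of sides $h_i$ consecutively along the first axis, with neighbouring sides differing by a factor of at most $2$. Apply Lemma 9 with $T_i=u_iu_{i-1}^*$ and $t_i\ge h_i^{r-d}$. (Similar expanding cubes are used for quantum state transfer in [16].) The entries linking $V_{i-1}$ to $V_i$ are $O(h_i^{-r})$ and lie at distance at most $3h_i$. Thus $\|G\|_{\mathcal J_r}\lesssim1$.

If $r>d+1$, take $\kappa+1$ cubes of side $1$. If $r<d+1$, take sides $1,2,\dots,2^n,\dots,2,1$ and $\kappa=2^{n(r-d)}$. In both cases put $t_i=\kappa$ at the two ends and $t_i=h_i^{r-d}$ elsewhere.

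Then $\|G^{-1}\|\lesssim\kappa$, and $G^{-1}$ has the entry $\kappa$ at distance at least $\kappa^{1/\min(1,r-d)}$. This gives the lower bounds.

### Lower bound for $\mathcal J_{d+1}$

Here the logarithm is gained by transporting at all dyadic scales at once. Let $n\ge2$ and put
$$h=2^n,\qquad\kappa=\frac{h^2}{n+1},\qquad\Omega=\{0,\dots,h^2-1\}\times\{0,\dots,h-1\}^{d-1}.$$
For $0\le j\le n$, tile $\Omega$ by dyadic cubes of side $2^j$. Let $M_jf(x)$ be the average of $f$ over the cube immediately preceding the cube of $x$ in direction $e_1$. Put $M_jf(x)=0$ if there is no such cube. On $\ell^2(\Omega)$ define
$$B=\sum_{j=0}^n2^{-j}(I-M_j).$$
The nonzero entries of $2^{-j}M_j$ equal $2^{-j(d+1)}$ and lie at distance less than $2^{j+1}$. So $\|B\|_{\mathcal J_{d+1}}\lesssim1$.

The matrix $B$ is triangular, with positive diagonal and nonpositive off-diagonal entries. Hence $B^{-1}$ has nonnegative entries. For $f(x)=x_1+h$ we have $f-M_jf\ge2^{j-1}$. So $Bf\ge(n+1)/2$, and therefore $B^{-1}1\le4\kappa$. The reflection $x_1\mapsto h^2-1-x_1$ turns $B$ into $B^*$. Schur's test now gives $\|B^{-1}\|\le4\kappa$.

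Put $F(x)=\min(1,x_1/h)$ and $g=BF$. Since $|F-M_jF|\le2^{j+1}/h$, we have $|g|\le2(n+1)/h$. Also $g$ vanishes for $x_1\ge2h$. Let $\tilde F$ and $\tilde g=B^*\tilde F$ be the reflected functions. Since $F=1$ on the support of $\tilde g$, and $\tilde F=1$ on the support of $B1$,
$$\langle F,\tilde g\rangle=\langle B1,\tilde F\rangle=\langle B1,1\rangle=(n+1)h^{d-1}.$$
With $c=|\Omega|^{-1/2}=h^{-(d+1)/2}$, we get $c^2\langle F,\tilde g\rangle=1/\kappa$ and $\|cF\|_{\ell^2}\le1$.

Immediately to the left of $\Omega$, place a relay $G_1$ as in the previous subsection, with sides $1,2,\dots,h$. Immediately to the right, place a relay $G_2$ with sides $h,\dots,2,1$. In each take $t_i=\kappa$ at both ends and $t_i=h_i$ elsewhere; this is allowed since $\kappa\ge h$.

Let $u,\tilde u$ be the normalized indicators of the two cubes adjacent to $\Omega$. Let $a$ be the first point of $G_1$, and $z$ the last point of $G_2$. Lemma 9 gives
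$$\|G_1^{-1}\|,\ \|G_2^{-1}\|\le3\kappa,\qquad\langle G_1^{-1}\delta_a,u\rangle=\langle G_2^{-1}\tilde u,\delta_z\rangle=\kappa.$$
Define
$$G=\begin{pmatrix}G_1&0&0\\-c\,gu^*&B&0\\0&-c\,\tilde u\tilde g^*&G_2\end{pmatrix}.$$
The coupling entries have modulus at most $2(n+1)h^{-d-3/2}\lesssim h^{-d-1}$ and lie at distance at most $3h$. So $\|G\|_{\mathcal J_{d+1}}\lesssim1$.

The three blocks of $G^{-1}$ below the diagonal are
$$cFu^*G_1^{-1},\qquad cG_2^{-1}\tilde u\tilde F^*,\qquad\kappa^{-1}G_2^{-1}\tilde uu^*G_1^{-1}.$$
Thus $\|G^{-1}\|\lesssim\kappa$ and $G^{-1}(z,a)=\kappa$. Since $|z-a|\ge h^2\asymp\kappa\log\kappa$, we conclude that $\|G^{-1}\|_{\mathcal J_{d+1}}\gtrsim\kappa(\kappa\log\kappa)^{d+1}$. This completes the proof of Theorem 3. ∎

## 7. Proof of Theorem 4

*Upper bound.* Let $\|A\|_{\mathcal A}\le1$ and $\|A^{-1}\|\le K$. Put
$$R=K,\qquad\eta=\frac{1-\varepsilon}{\mu K},\qquad\eta'=\frac{1-\varepsilon/2}{\mu K}.$$
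Since $n^2/v(n)$ is bounded, for $\phi\in\mathrm{Lip}(\eta')$ and large $K$ we have
$$\|A_R^\phi-A\|\le\max\Big\{\max_{1\le n\le R}\frac{e^{\eta'n}-1}{v(n)},\ \frac1{v(R)}\Big\}\le\mu\eta'+O(K^{-2})\le\frac{1-\varepsilon/4}K.$$
Hence $\|(A_R^{-1})^\phi\|\le4K/\varepsilon$. Lemma 5(ii) gives $|A_R^{-1}(x,y)|\le(4K/\varepsilon)e^{-\eta'|x-y|}$. Summing,
$$\|A_R^{-1}\|_{\mathcal S,\eta}\le\|A_R^{-1}\|_{\mathcal C,\eta}\le C_\varepsilon K^{d+1}.$$
Since $\eta R$ is bounded and $v(K)$ grows faster than every power of $K$, Lemma 6 applies for large $K$. It gives the upper bound.

*Lower bound.* Choose $m\in\mathbb N$ with $m/v(m)=\mu$, and let $U$ be translation by $me_1$. Put
$$A=K^{-1}I+b(U^{-1}-U),\qquad b=\frac{1-1/K}{2v(m)}.$$
This Toeplitz matrix has $\|A\|_{\mathcal A}=1$. Since $U^{-1}-U$ is skew-adjoint, $\|A^{-1}\|\le K$.

Define $\theta>0$ by $2b\sinh\theta=1/K$, and let $\lambda=e^{-\theta}$. Then
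$$A=b\lambda^{-1}(I-\lambda U)(I+\lambda U^{-1}).$$
So for $n\ge0$ the coefficient of $U^n$ in $A^{-1}$ is $\lambda^{n+1}/(b(1+\lambda^2))\ge\lambda^{n+1}$.

Put $\eta_0=1/(\mu(K-1))$. Then $\theta\le\sinh\theta=m\eta_0$. Given $t\ge0$, take $n=\lceil t/m\rceil$. We get
$$\|A^{-1}\|_{\mathcal A}\ge v(nm)\lambda^{n+1}\ge e^{-2m\eta_0}\,v(t)e^{-\eta_0t}.$$
Taking the supremum over $t$ proves the lower bound.

For $v(t)=\exp(t^\alpha)$ one has $\log v^*(\eta)=(1-\alpha)(\alpha/\eta)^{\alpha/(1-\alpha)}$. Letting $K\to\infty$ and then $\varepsilon\to0$ gives the asymptotic formula. ∎
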